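# The exact growth threshold for fast escaping Devaney hairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f$ be a finite composition of finite-order functions in the Eremenko–Lyubich class. Rempe, Rippon and Stallard proved that every escaping point of $f$ is joined to infinity by a curve whose other points are all fast escaping. We determine exactly which doubling growth bounds can replace finite order in this theorem. For the bounds that satisfy our criterion the theorem holds, including for compositions. For every other bound there is a function whose Julia set contains no curve to infinity. In particular we prove a conjecture of A. P. Brown. We also show that, under a far weaker growth condition, every hair is fast escaping apart from its endpoint.

## 1. Introduction

Let $f$ be a transcendental entire function, with Julia set $J(f)$, escaping set $I(f)=\{z:f^n(z)\to\infty\}$ and maximum modulus $M(r,f)$. The fast escaping set is
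$$A(f)=\{z:\text{there is } L \text{ with } |f^{n+L}(z)|\ge M^n(R,f)\text{ for all } n\}.$$
It is completely invariant and independent of the large number $R$. The class $\mathcal B$ consists of those $f$ whose set of singular values is bounded. It is closed under composition, and $I(f)\subset J(f)$ for $f\in\mathcal B$ [EL]. A function is of *disjoint type* if its singular values lie in a compact subset of the immediate basin of an attracting fixed point.

A *ray tail* is a curve $\gamma:[0,\infty)\to\mathbb C$ such that every $f^n\circ\gamma$, $n\ge0$, is injective and tends to $\infty$, and $f^n\to\infty$ uniformly on $\gamma$. For $f\in\mathcal B$, a ray tail is a Devaney hair in the sense of [RRS]. Conversely, if $\gamma$ is a Devaney hair, then $\gamma|_{[t,\infty)}$ is a ray tail for each $t>0$.

### Previous results

Let $f$ be a finite composition of finite-order functions in $\mathcal B$.

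* Rottenfußer, Rückert, Rempe and Schleicher [RRRS] proved that each $z_0\in I(f)$ is joined to $\infty$ by a curve $\gamma$ on which $f^n\to\infty$ uniformly. See also Barański [Ba].
* Rempe, Rippon and Stallard [RRS, Theorem 1.2] proved that $\gamma\setminus\{z_0\}\subset A(f)$.
* Barański, Jarque and Rempe [BJR] proved that $J(f)$ is a Cantor bouquet if $f$ is also of disjoint type.

These papers also treat functions of infinite order under geometric hypotheses on the tracts. For example, [RRS, Theorem 5.1] assumes bounded slope, bounded wiggling and bounded gulfs. To my knowledge, no growth condition weaker than finite order was known to suffice; see the survey [BR].

In the other direction, there are functions in $\mathcal B$ with $\log\log M(r,f)=(\log r)^{1+o(1)}$ and no curve to $\infty$ in $I(f)$ [RRRS, §8]. Brown [Br] made the $o(1)$ explicit. He constructed such functions with
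$$\log\log M(e^t,f)=O\big(t^{1+\Theta(t)}\big),$$
for instance for $\Theta(t)=(\log\log t)^{-\alpha}$. He conjectured that escaping points can always be joined to $\infty$ in $I(f)$ if $t^{\Theta(t)}\Theta(e^t)\to0$.

### New results

A *gauge* is a nondecreasing function $\phi:[1,\infty)\to[1,\infty)$ with $\phi(t)\ge t$ and $\phi(2t)=O(\phi(t))$. Thus $\phi(t)=O(t^q)$ for some $q$. Only large values of $t$ will matter. Put
$$\mathcal B_\phi=\{f\in\mathcal B:\ \log\log M(e^t,f)=O(\phi(t))\text{ as }t\to\infty\}.$$

**Definition.** A gauge $\phi$ is *wild* if there are numbers $r_n\ge1$ such that the sequence
$$R_0=r_0,\qquad R_{n+1}=r_{n+1}e^{R_n}$$
satisfies $\log R_{n+1}=O(\phi(r_n))$. Otherwise $\phi$ is *tame*.

Finite order corresponds to $\phi(t)=t$. This gauge is tame, because $(\log R_{n+1})/r_n\ge R_n/r_n\to\infty$.

**Theorem A.** *Let $\phi$ be a gauge.*

**(1)** *Suppose that $\phi$ is tame and that $f$ is a finite composition of functions in $\mathcal B_\phi$. Then each $z_0\in I(f)$ is joined to $\infty$ by a simple curve $\gamma\subset I(f)$ such that*

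* (a) *$f^n\to\infty$ uniformly on $\gamma$;*
* (b) *some $f^k$ maps $\gamma$ injectively into a ray tail starting at $f^k(z_0)$;*
* (c) *$\gamma\setminus\{z_0\}\subset A(f)$.*

*Moreover, $J(\lambda f)$ is a Cantor bouquet for all small $\lambda>0$.*

**(2)** *Suppose that $\phi$ is wild. Then there is a disjoint-type $f\in\mathcal B_\phi$ such that $J(f)$, and hence $I(f)$, contains no curve tending to $\infty$.*

As in the finite-order case, $f^k(\gamma)$ is the whole ray tail in (b) unless its pull-back runs into an asymptotic value.

**Corollary B.** *Let $\Theta>0$ be nonincreasing and tend to $0$, with $t^{\Theta(t)}$ nondecreasing. Put $\phi(t)=t^{1+\Theta(t)}$ and $\omega(t)=t^{\Theta(t)}\Theta(e^t)$, and let $0<\beta<1$.*

1. *If $\omega(t)\le\exp((\log t)^\beta)$ for large $t$, then $\phi$ is tame.*
2. *If $\omega(t)\ge t^{\beta\Theta(t)}$ for large $t$, then $\phi$ is wild.*

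Part 1 proves Brown's conjecture, with a weaker hypothesis and a stronger conclusion. Taking $\Theta(t)=(\log t)^{\alpha-1}$ with $0<\alpha<1$, we see that Theorem A(1) holds for all finite compositions of functions $g\in\mathcal B$ with
$$\log\log M(r,g)=O\big(\log r\cdot e^{(\log\log r)^\alpha}\big).$$
Part 2 covers Brown's examples $\Theta(t)=(\log\log t)^{-\alpha}$. Remark 6.1 discusses his general statement.

For Theorem A(1)(c) we prove much more than is needed. Write $\exp^n$ and $\log_k$ for the iterated exponential and logarithm.

**Theorem C.** *Let $f=f_p\circ\dots\circ f_1$ with $f_j\in\mathcal B$, and let $M_*(r)=\max_jM(r,f_j)$. Suppose that for every $r>0$ there is $L$ with*
$$M_*^n(r)\le\exp^{n+L}(1)\quad\text{for all }n.\tag{1.1}$$
*Then every Devaney hair of $f$ lies in $A(f)$, except possibly for its endpoint. Condition (1.1) holds if $\log_{k+1}M_*(r)=O(\log_k r)$ for some $k\ge1$.*

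The case $k=1$ is finite order, as in [RRS]. The case $k=2$ includes every class $\mathcal B_\phi$. No assumption is made on the number or shape of the tracts.

The head-start method, the expansion estimate in Lemma 2.2, and the counting of folds in §5 come from [RRRS]. Narrow necks were used to control growth in [Br]. Lemma 3.1 is a variant of a separation argument of Rempe [Re].

## 2. Logarithmic coordinates

Let $f=f_p\circ\dots\circ f_1$ with $f_j\in\mathcal B$. Indices $j$ are taken modulo $p$. Put $\mu(t)=\log M_*(e^t)$ and $H_\rho=\{\operatorname{Re}z>\rho\}$. The function $\mu$ is strictly increasing, and $\mu(t)>t$ for large $t$.

For all large $\rho>0$, each $f_j$ has a $2\pi i$-periodic logarithmic transform
$$F_j:\{z:|f_j(e^z)|>e^\rho\}\to H_\rho,\qquad \exp\circ F_j=f_j\circ\exp;$$
see [EL] or [RRRS, §2]. The components of its domain are its *tracts*. Each tract is mapped conformally onto $H_\rho$ and is disjoint from its translates by nonzero multiples of $2\pi i$. By Koebe's theorem, its hyperbolic density is therefore at least $1/(2\pi)$. Also
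$$\operatorname{Re}F_j(z)\le\mu(\operatorname{Re}z).\tag{2.1}$$

The following lemma replaces the hypothesis of bounded slope.

**Lemma 2.1.** *There are $\rho$ and $Q_0$ such that every tract $T$ of every $F_j$ lies in $H_0$ and satisfies*
$$\operatorname{diam}\{z\in T:\operatorname{Re}z\le x\}\le20\log\mu(x)\qquad(x\ge Q_0).$$

*Proof.* Fix $j$, an admissible value $\rho_0$, and one tract for $\rho_0$. For $s\ge1$ let $\eta(s)$ be the preimage of $\rho_0+s$ in this tract. The density bound and (2.1) give
$$|\eta(s)-\eta(1)|\le2\pi\log s\le2\pi\log\mu(\operatorname{Re}\eta(s)).$$
In particular $\operatorname{Re}\eta(s)\to\infty$. Let $\Lambda$ consist of $\eta$ and the horizontal ray running left from $\eta(1)$. Put $Y(x)=2\pi\log\mu(x)+|\eta(1)|$. For large $x$, points of $\Lambda$ with real part at most $x$ have imaginary part of modulus at most $Y(x)$. Also $x\le Y(x)$, since $\eta$ meets the line $\operatorname{Re}z=x$.

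By (2.1), for all sufficiently large $\rho>\rho_0$ the tracts for $\rho$ lie in $H_{|\eta(1)|}$. Such a tract $T$ is contained in a single tract for $\rho_0$. It therefore meets at most one of the curves $\Lambda+2\pi ik$, $k\in\mathbb Z$.

Suppose that $z,w\in T$ have real parts at most $x$, and that $\operatorname{Im}z-\operatorname{Im}w>2Y(x)+4\pi$. At least two integers $k$ satisfy
$$\operatorname{Im}w+Y(x)<2\pi k<\operatorname{Im}z-Y(x).$$
Choose one for which $\Lambda'=\Lambda+2\pi ik$ misses $T$. Form a closed curve from a path in $T$ between $z$ and $w$, two long horizontal segments running left from these points, and a vertical segment. The curve $\Lambda'$ meets it just once, crossing the vertical segment transversally. So the winding number of the closed curve differs on the two ends of $\Lambda'$. This is impossible, as both ends are unbounded.

The diameter is thus at most $x+2Y(x)+4\pi\le6\pi\log\mu(x)+O(1)$, and $6\pi<20$. ∎

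Fix this $\rho$, and put $c=1/(8\pi)$.

**Lemma 2.2.** *Let $z,w$ lie in a tract of $F_j$ and have images $z',w'$. Put $d=|z-w|$, $d'=|z'-w'|$ and $y'=\min(\operatorname{Re}z',\operatorname{Re}w')$. If $y'\ge\max(2\rho,8\pi)$, then $d'\ge2d$. If also $d\ge8\pi$, then $d'\ge y'e^{cd}$.*

*Proof.* The hyperbolic distance $\Delta$ between $z'$ and $w'$ in $H_\rho$ is at least $d/(2\pi)$. Hence
$$d'=2\sqrt{(\operatorname{Re}z'-\rho)(\operatorname{Re}w'-\rho)}\,\sinh(\Delta/2)\ge y'\sinh(2cd).$$
Now use $\sinh 2s\ge2s$ for $s\ge0$, and $\sinh2s\ge e^s$ for $s\ge1$. ∎

Take $Q\ge\max(Q_0,2\rho,8\pi)$ so large that $\mu(t)>t$ for $t\ge Q$. We are free to enlarge $Q$. Then take a large $Q'\ge\mu^p(Q)$. If $|f(\zeta)|\ge e^{Q'}$, then $\zeta$ and all the points $f_j\circ\dots\circ f_1(\zeta)$, $1\le j\le p$, have modulus at least $e^Q$. So $F=F_p\circ\dots\circ F_1$ is defined on the closure of
$$\mathcal T=\{z:|f(e^z)|>e^{Q'}\},$$
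and $F:\mathcal T\to H_{Q'}$ is a logarithmic transform of $f$. By connectedness we have:

**(2.2)** *If $T$ is a tract of $F$ and $0\le j<p$, then $F_j\circ\dots\circ F_1(\overline T)$ lies in a single tract of $F_{j+1}$, and in $\{\operatorname{Re}z\ge Q\}$.*

## 3. Proof of Theorem C

**Lemma 3.1.** *Let $\Gamma:[0,\infty)\to\mathbb C$ be an injective curve in a tract, with $\operatorname{Re}\Gamma(t)\to\infty$. If $\operatorname{Re}\Gamma$ attains its minimum at $t_*$, then $\operatorname{dist}\big(\Gamma(0),\Gamma([t_*,\infty))\big)\le2\pi$.*

*Proof.* Let $\Lambda$ consist of $\Gamma([t_*,\infty))$ and the horizontal ray running left from $\Gamma(t_*)$. Then $\Lambda\cup\{\infty\}$ is a Jordan curve. The ray cuts $\{\operatorname{Re}z<\operatorname{Re}\Gamma(t_*)\}$ into two quadrants, which lie on different sides of $\Lambda$.

The curves $\Gamma\pm2\pi i$ miss $\Lambda$ and touch the upper and lower quadrant, respectively. So they lie on different sides of $\Lambda$. The segment from $\Gamma(0)-2\pi i$ to $\Gamma(0)+2\pi i$ therefore meets $\Lambda$. It can do so only in $\Gamma([t_*,\infty))$. ∎

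*Proof of Theorem C.* Take $Q$ so large that $e^Q$ can serve as $R$ in the definition of $A(f)$, and that $20\log\mu(x)\le\mu(x)$ for $x\ge Q$.

After restricting and reparametrising, it suffices to prove that $\gamma(2)\in A(f)$ for every ray tail $\gamma$. Passing to a forward image, we may assume that $|f^n|>e^{Q'}$ on $\gamma$ for all $n\ge0$. Let $\Gamma_0$ be a continuous logarithm of $\gamma$, and put $\Gamma_{n+1}=F_{n+1}\circ\Gamma_n$. By (2.2), each $\Gamma_n$ is injective, lies in a tract of $F_{n+1}$, and has real part at least $Q$. Also $\operatorname{Re}\Gamma_n(t)\to\infty$ as $t\to\infty$. This is clear when $p$ divides $n$, and follows from (2.1) for other $n$.

By Lemma 2.2, the positive numbers
$$E_n=\operatorname{dist}\big(\Gamma_n(0),\Gamma_n([1,\infty))\big),\qquad D_n=\operatorname{dist}\big(\Gamma_n(2),\Gamma_n([0,1])\big)$$
at least double at each step. Choose $n_0$ such that both exceed $8\pi$ for $n\ge n_0$. For these $n$, Lemma 2.2 gives $cD_{n+1}\ge e^{cD_n}$, and hence $D_n\ge\exp^{n-n_0}(1)$.

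Since $E_n>2\pi$, Lemma 3.1 shows that $\operatorname{Re}\Gamma_n$ attains its minimum in $[0,1]$. So some point of $\Gamma_n([0,1])$ has real part at most $x_n:=\operatorname{Re}\Gamma_n(2)$. Lemma 2.1 gives $D_n\le\mu(x_n)$.

By (1.1), there is $L$ with $\mu^n(Q)\le\exp^{n+L}(1)$ for all $n$. Put $l=n_0+L+1$. For $n\ge l$ we obtain $\mu(x_n)\ge\mu^{n-l+1}(Q)$, that is, $x_n\ge\mu^{n-l}(Q)$. Therefore
$$|f^{m+l}(\gamma(2))|=\exp x_{p(m+l)}\ge M_*^{pm}(e^Q)\ge M^m(e^Q,f)$$
for all $m$. Thus $\gamma(2)\in A(f)$.

Finally, suppose that $\log_{k+1}M_*(r)\le C\log_kr$ for large $r$, with $C\ge1$. For large $r$, the numbers $s_n=2C\log_kM_*^n(r)$ satisfy $s_{n+1}\le2Ce^{s_n/2}\le e^{s_n}$. Hence $M_*^n(r)\le\exp^{n+k}(s_0)$, which gives (1.1). ∎

## 4. Proof of Theorem A(1)

Let $\chi:\mathbb R\to\mathbb R$ be continuous and nondecreasing, with $\chi(t)>t$. Say that $w$ is *ahead of* $z$ if $\operatorname{Re}w>\chi(\operatorname{Re}z)$. The transform $F$ satisfies the *uniform head-start condition* for $\chi$ if the following hold.

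* **(H1)** Let $T,T'$ be tracts of $F$, and let $z,w\in\overline T$ with $F(z),F(w)\in\overline{T'}$. If $w$ is ahead of $z$, then $F(w)$ is ahead of $F(z)$.
* **(H2)** Let $z\ne w$, and suppose that $F^n(z)$ and $F^n(w)$ lie in the closure of a common tract for each $n\ge0$. Then for some $n$ one of them is ahead of the other.

We use the following known result; see [RRRS, Theorem 4.2], [BJR, Corollary 6.3] and [PR, Theorem 1.7].

**Head-start theorem.** *If a periodic logarithmic transform $F:\mathcal T\to H$ of $f\in\mathcal B$ satisfies a uniform head-start condition, then every point of $I(f)$ has an iterate on a ray tail. If also $\overline{\mathcal T}\subset H$, then $J(f)$ is a Cantor bouquet.*

**Proposition 4.1.** *If $\phi$ is tame and $f_1,\dots,f_p\in\mathcal B_\phi$, then for large $Q$ the transform $F$ satisfies a uniform head-start condition.*

*Proof.* Choose $B,q\ge1$, put $K=Bq(q+1)$, and choose $Q$, in such a way that $c(Q-1)>K$ and
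$$\log\mu(t)\le B\phi(t),\qquad 20B\phi(t)\le t^q\qquad(t\ge Q).$$
We use $\chi(t)=\max(t,2)^{q+1}$.

A *step* consists of points $z,w$ in a tract of some $F_j$ whose images $z',w'$ lie in a common tract of $F_{j+1}$, all four points having real part at least $Q$. Label the points so that $y:=\operatorname{Re}z\le\operatorname{Re}w$. Put $d=|z-w|$ and $d'=|z'-w'|$.

**Claim.** *If $\log d'>K\phi(y)$, then $w'$ is ahead of $z'$.*

Let $x'=\max(\operatorname{Re}z',\operatorname{Re}w')$. By Lemma 2.1 and (2.1),
$$(x')^q\ge d'>e^{K\phi(y)}\ge\mu(y)^{q(q+1)}\ge(\operatorname{Re}z')^{q(q+1)}.$$
So $x'>\chi(\operatorname{Re}z')$. This forces $x'=\operatorname{Re}w'$ and proves the claim.

Suppose that $w$ is ahead of $z$ in a step. Then
$$d\ge y^{q+1}-y\ge(Q-1)\phi(y)>8\pi.$$
Lemma 2.2 gives $\log d'\ge cd>K\phi(y)$, so $w'$ is ahead of $z'$. Thus every step preserves a head start, and (H1) follows from (2.2).

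Now suppose that (H2) fails for some $z\ne w$. Applying $F_1,F_2,\dots$ in turn gives an infinite sequence of steps between pairs $z_n,w_n$. In no pair is one point ahead of the other, since this would persist until $n$ is a multiple of $p$. Put $d_n=|z_n-w_n|$ and $y_n=\min(\operatorname{Re}z_n,\operatorname{Re}w_n)$.

By Lemma 2.2, $d_n\to\infty$. After discarding finitely many pairs, that lemma and the claim give $d_0\ge y_0$ and
$$d_{n+1}\ge y_{n+1}e^{cd_n},\qquad\log d_{n+1}\le K\phi(y_n)\qquad(n\ge0).$$
Put $r_n=cy_n\ge1$, and define $R_n$ as in the definition of wildness. By induction $R_n\le cd_n$. Hence
$$\log R_{n+1}\le K\phi(8\pi r_n)=O(\phi(r_n)),$$
contradicting tameness. ∎

Now let $z_0\in I(f)$. By the head-start theorem, some $f^k(z_0)$ is the initial point of a ray tail. By Theorem C with $k=2$, all other points of this tail lie in $A(f)$. Take successive maximal lifts of the tail, starting at $f^{k-1}(z_0),\dots,z_0$. Each maximal lift tends to $\infty$, by [RRRS, Proposition 2.3 and its proof]. We obtain a simple curve $\gamma$ from $z_0$ to $\infty$ satisfying (a) and (b). Complete invariance of $A(f)$ gives (c).

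For the last assertion, replace $f_1(z)$ by $f_1(\lambda z)$, where $0<\lambda<1$. This translates the tracts of $F_1$ and $F$ to the right by $\log(1/\lambda)$. Statements (2.1) and (2.2) and Lemmas 2.1 and 2.2 remain true with the same function $\mu$ and the same constants. Hence so does Proposition 4.1. For small $\lambda$ we have $\overline{\mathcal T}\subset H_{Q'}$, so the Julia set of $z\mapsto f(\lambda z)$ is a Cantor bouquet. This map is linearly conjugate to $\lambda f$. ∎

## 5. Proof of Theorem A(2)

Let $r_n,R_n$ be as in the definition of wildness. Then $R_n\to\infty$, and hence $r_n\to\infty$. With $\phi(t)=O(t^q)$, we have
$$e^{R_n}\le R_{n+1}\le\log R_{n+2}=O(r_{n+1}^q).$$
So both $R_n/r_n$ and $r_{n+1}/R_n$ tend to $\infty$.

Let $\varepsilon\in(0,1)$ be an absolute constant, fixed after Lemma 5.1. Put $a_n=\varepsilon r_n$, $b_n=\varepsilon R_n$ and
$$m_n=\log a_{n+1}+\tfrac12R_n=\log b_{n+1}-\tfrac12R_n,\qquad\delta_n=\frac{\pi}{m_n-m_{n-1}}.$$
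For large $n$,
$$\log(a_{n+1}/b_n)\le m_n-m_{n-1}\le\log R_{n+1}=O(r_n^q).$$
We can therefore choose $n_0$ so that, for $n\ge n_0$,
$$a_n\ge10,\quad b_n\ge2a_n,\quad a_{n+1}\ge2b_n,\quad e^{-b_n}\le\delta_n<\tfrac14.$$

### 5.1. The model tract

Let $\Pi$ be the path that runs along $[1,\infty)$, except that each segment $[b_n,b_n+2]$, $n\ge n_0$, is replaced by the polygonal path with vertices
$$b_n,\quad b_n+2i,\quad a_n+2i,\quad a_n+4i,\quad b_n+2+4i,\quad b_n+2.$$
Take the union of the open axis-parallel unit squares centred at points of $\Pi$. For each $n\ge n_0$, remove the set
$$\{x+iy:\ a_n-3\le x\le a_n-2,\ |y|\ge\delta_n/2\}.$$
The result is an unbounded Jordan domain $T\subset H_{1/2}$ on which $-\frac12<\operatorname{Im}z<\frac92$. It is a corridor that passes through a neck of length $1$ and width $\delta_n$, and then runs three times between real parts $a_n$ and $b_n$.

A *section* is a vertical segment that joins the two walls across a horizontal part of the corridor. It separates $T$. Points on its bounded side lie *before* it, and points on its unbounded side lie *beyond* it. Let $\sigma_n$ and $\sigma_n'$ be the sections through the real points $a_n$ and $b_n+4$.

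Let $G:T\to H_0$ be a conformal isomorphism whose boundary extension satisfies $G(\frac12)=0$ and $G(\infty)=\infty$. Write $\log G=u+iv$. Then $|v|<\pi/2$ in $T$. As one travels towards $\infty$, we have $v=\pi/2$ on the left wall and $v=-\pi/2$ on the right wall.

**Lemma 5.1.** *There is an absolute constant $C_0\ge1$ such that $|u-m_n|\le C_0b_n$ on $\sigma_n\cup\sigma_n'$ for all large $n$.*

*Proof.* All implied constants in this proof are absolute. We use three facts.

(i) Since $v$ is bounded and harmonic, $|\nabla u(z)|=|\nabla v(z)|=O(1/\operatorname{dist}(z,\partial T))$.

(ii) Suppose that a section has length $\delta$ and that both walls are horizontal for a distance $\delta$ on either side of it. Reflecting $v$ in the walls shows that $|\nabla u|=O(1/\delta)$ on the section. So $u$ varies by $O(1)$ on it.

(iii) In the $n$th neck, the Cauchy–Riemann equations give
$$\frac{d}{dx}\,\frac1{\delta_n}\int_{-\delta_n/2}^{\delta_n/2}u(x+iy)\,dy=\frac1{\delta_n}\int_{-\delta_n/2}^{\delta_n/2}v_y\,dy=\frac\pi{\delta_n}.$$

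By (ii) and (iii), the increase of $u$ along $[a_n-3+\delta_n,\,a_n-2-\delta_n]$ is
$$\pi(1-2\delta_n)/\delta_n+O(1)=m_n-m_{n-1}+O(1).$$
On the rest of $[a_n-4,a_n-1]$, the distance to $\partial T$ is at least a constant multiple of $\delta_n+\operatorname{dist}(x,[a_n-3,a_n-2])$. By (i), $u$ varies there by $O(\log(1/\delta_n))=O(b_n)$.

Away from these intervals, $\Pi$ has distance at least $\frac12$ from $\partial T$, so $|\nabla u|=O(1)$ there. We have $\sum_{k=n_0}^nb_k\le2b_n$, and the length of $\Pi$ up to $b_n+4$ is $O(b_n)$. Summing along $\Pi$ and using (ii) gives
$$u=u(1)+m_n-m_{n_0-1}+O(b_n)\quad\text{on }\sigma_n\cup\sigma_n'.$$
Finally, $|u(1)-m_{n_0-1}|\le b_n$ for large $n$. ∎

Now fix $\varepsilon=1/(4C_0)$, so that $C_0b_n=R_n/4$. The image of a section under $G$ is a crosscut of $H_0$ separating $0$ from $\infty$. Lemma 5.1 therefore gives, for large $n$,
$$\begin{aligned}|G|&\le b_{n+1}e^{-R_n/4}&&\text{on and before }\sigma_n',\\ |G|&\ge a_{n+1}e^{R_n/4}&&\text{on and beyond }\sigma_n.\end{aligned}\tag{5.1}$$

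We next bound the growth of $G$. Let $z\in T$ have real part $x\in[a_n-4,a_{n+1}-4]$, with $n$ large. If $x\le b_n+4$, then $u(z)\le\log b_{n+1}$ by (5.1). Otherwise $z$ lies in the straight part following $\sigma_n'$, and (i) and (ii) give $u(z)\le\log b_{n+1}+O(x)$. By wildness and the doubling property, $\log b_{n+1}=O(\phi(r_n))=O(\phi(x))$. Hence there is $C$ with
$$\log|G(z)|\le C\phi(\operatorname{Re}z)\quad\text{whenever }\operatorname{Re}z\text{ is large}.\tag{5.2}$$

### 5.2. The entire function

We use the following case of Bishop's theorem [Bi, Theorem 1.1].

*Let $\Omega$ be an unbounded Jordan domain whose boundary passes through $\infty$, and let $\tau:\Omega\to H_0$ be a conformal isomorphism with $\tau(\infty)=\infty$. Put $\Omega_2=\{\operatorname{Re}\tau>2\}$. Then there are $g\in\mathcal B$ and a quasiconformal homeomorphism $h:\mathbb C\to\mathbb C$ such that $g\circ h=e^\tau$ on $\Omega_2$, and $|g\circ h|\le e^2$ on $\mathbb C\setminus\Omega_2$.*

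Since $T$ has height $5<2\pi$, we may apply this with $\Omega=\exp T$ and $\tau(e^z)=G(z)$. Precomposing $g$ with a translation, we may assume that $h(0)=0$. Quasiconformal maps are Hölder continuous at $\infty$, so $\log|h(\zeta)|\asymp\log|\zeta|$ as $\zeta\to\infty$. By (5.2) and the doubling property, $g\in\mathcal B_\phi$.

Let $D$ be an open disc about $0$ that misses $h(\Omega)$. Put $f=\lambda g$, with $\lambda>0$ so small that the singular values of $f$ and the disc $\{|z|\le\lambda e^2\}$ lie in a compact subset of $D$. Then $f$ maps the complement of $h(\Omega_2)$, which contains $D$, into a compact subset of $D$. Thus $f\in\mathcal B_\phi$ is of disjoint type, and $J(f)\subset h(\Omega_2)$.

Let $X:\mathbb C\to\mathbb C$ be a continuous map with $e^{X(w)}=h^{-1}(\lambda e^w)$. It is a quasiconformal homeomorphism, and $X(w+2\pi i)=X(w)+2\pi i$. Quasiconformal maps of the plane are quasisymmetric. So $|X(w')-X(w)|$ is uniformly bounded for $|w'-w|\le2\pi$, and likewise for $X^{-1}$. It follows that $|X(w)|\asymp|w|$ as $w\to\infty$.

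Put $P=X\circ G$. Then $f(h(e^z))=h(e^{P(z)})$ whenever $z\in T$ and $e^z\in\Omega_2$. By (5.1) there is $n_1\ge n_0$ such that, for $n\ge n_1$,
$$\begin{aligned}|P|&<b_{n+1}-1&&\text{on and before }\sigma_n',\\ |P|&>2a_{n+1}&&\text{on and beyond }\sigma_n.\end{aligned}\tag{5.3}$$

### 5.3. There is no curve to infinity

Suppose that $\gamma:[0,\infty)\to J(f)$ is a curve tending to $\infty$. Define curves $\Gamma_k$ in $T$ by $h(\exp\Gamma_k)=f^k\circ\gamma$. There are integers $s_k$ such that
$$P\circ\Gamma_k=\Gamma_{k+1}+2\pi is_k.$$
Since $P(z)\to\infty$ as $z\to\infty$ in $T$, every $\Gamma_k$ tends to $\infty$.

Choose $N\ge n_1$ such that $\Gamma_0(0)$ lies before $\sigma_N'$. By (5.3) and induction, $\Gamma_k(0)$ lies before $\sigma'_{N+k}$ and $|P(\Gamma_k(0))|<b_{N+k+1}$ for all $k$. Write $n=N+k+1$. Then $\Gamma_k(0)$ lies before $\sigma_n$, and
$$2\pi|s_k|\le b_n+5.$$

Let $\nu_k$ be the largest number of disjoint closed parameter intervals on each of which $\Gamma_k$ joins $\sigma_n$ and $\sigma_n'$, in either direction. Then $\nu_k\ge1$. Also $\nu_k<\infty$. Indeed, all such intervals lie in one compact interval, and their lengths are bounded below by uniform continuity.

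By the shape of $T$, every path in $T$ joining $\sigma_{n+1}$ and $\sigma_{n+1}'$ joins the lines $\operatorname{Re}z=a_{n+1}+1$ and $\operatorname{Re}z=b_{n+1}-1$ on three disjoint parameter intervals. So $\Gamma_{k+1}$ joins these lines on $3\nu_{k+1}$ disjoint intervals. At one end $t$ of each such interval,
$$|P(\Gamma_k(t))|\le(a_{n+1}+1)+5+(b_n+5)\le2a_{n+1}.$$
At the other end $t'$, we have $|P(\Gamma_k(t'))|\ge b_{n+1}-1$. By (5.3), $\Gamma_k(t)$ lies before $\sigma_n$ and $\Gamma_k(t')$ lies beyond $\sigma_n'$.

Hence $\nu_k\ge3\nu_{k+1}$, and so $\nu_0\ge3^k$ for all $k$. This contradicts $\nu_0<\infty$ and proves Theorem A(2). ∎

## 6. Proof of Corollary B

Write $\psi(t)=t^{\Theta(t)}$, so that $\phi(t)=t\psi(t)$. Since $\Theta$ is nonincreasing, $\phi(2t)\le4\phi(t)$ for large $t$. Thus $\phi$ is a gauge.

**Part 1.** Suppose that $\phi$ is wild. Then $r_n\to\infty$, and there is $C\ge1$ with
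$$R_n+\log r_{n+1}=\log R_{n+1}\le C\phi(r_n).$$
For large $n$ it follows that
$$e^{R_n}=R_{n+1}/r_{n+1}\le C\psi(r_{n+1})\le C\psi\big(e^{C\phi(r_n)}\big).$$
Take logarithms and use the monotonicity of $\Theta$:
$$R_n\le\log C+C\phi(r_n)\Theta(e^{r_n})=\log C+Cr_n\omega(r_n).$$
Dividing by $r_n$ gives $e^{R_{n-1}}\le1+C\omega(r_n)$ for large $n$. Hence
$$r_{n-1}\le R_{n-1}\le(\log r_n)^\beta+O(1)\le\big(C\phi(r_{n-1})\big)^\beta+O(1)=r_{n-1}^{\beta+o(1)},$$
which is impossible.

**Part 2.** Put $\delta=\beta/3$. The hypothesis says that $\Theta(e^t)\ge\psi(t)^{3\delta-1}$ for large $t$. In particular $\psi(t)\to\infty$. Choose $r_0$ so large that the hypothesis holds for $t\ge r_0$, and that $\Theta(r_0)\le\delta$ and $\delta\psi(r_0)^\delta\ge1$. Put $r_{n+1}=e^{\phi(r_n)}$.

We show by induction that $R_n\le r_n\psi(r_n)^\delta$. This is clear for $n=0$. Assume it for $n$, and write $r=r_n$ and $s=\phi(r)$. Then $\psi(s)\le s^{\Theta(r)}\le\psi(r)^{1+\delta}$, so $\Theta(e^s)\ge\psi(r)^{2\delta-1}$. Consequently
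$$\delta\log\psi(r_{n+1})=\delta s\,\Theta(e^s)\ge\delta r\psi(r)^{2\delta}\ge r\psi(r)^\delta\ge R_n.$$
Thus $R_{n+1}=r_{n+1}e^{R_n}\le r_{n+1}\psi(r_{n+1})^\delta$, completing the induction.

Finally $\log R_{n+1}=\phi(r_n)+R_n\le2\phi(r_n)$, so $\phi$ is wild. ∎

**Remark 6.1.** Theorem 1.1 of the preprint [Br] asserts that a counterexample exists whenever $\Theta$ decreases to $0$, $\psi$ increases strictly to $\infty$, and $\omega\to\infty$. The following example shows that this hypothesis must be strengthened when $\omega$ grows very slowly.

Fix a large $t_0$. On $[t_0,e^{t_0}]$ put $\Theta(t)=\frac12(\log t_0/\log t)^\kappa$, where $\kappa\in(0,1)$ is chosen so that $\Theta(e^{t_0})=(\log t_0)/(2\sqrt{t_0})$. Extend $\Theta$ continuously by
$$\Theta(e^t)=\frac{\log\psi(t)}{\psi(t)},\qquad\text{so that}\qquad\log\psi(e^t)=t^{1-\Theta(t)}\log\psi(t).$$
By induction over the intervals $[\exp^k(t_0),\exp^{k+1}(t_0)]$, the function $\Theta$ decreases to $0$ and $\psi$ increases strictly to $\infty$. Here $\omega(t)=\log\psi(t)$ tends to $\infty$ but is at most $\log t$. So $\phi$ is tame, and $\mathcal B_\phi$ contains no counterexample.

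Brown's explicit examples are unaffected, since they satisfy Corollary B(2). None of our proofs relies on the results of [Br].
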